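\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Topological recursion for matrix product ensembles]{Loop equations and topological recursion for antisymmetrised and Hermitised matrix product ensembles of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

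\begin{abstract}
The antisymmetrised and Hermitised matrix product ensembles arise by sandwiching an elementary antisymmetric matrix, respectively a Gaussian Hermitian matrix, between a product of $m$ Ginibre matrices and its adjoint. Dartois and Rahman found their loop equations when $m=1$ and the matrices are square. We give closed loop equations for every $m$ and all dimensions, allowing real, complex or quaternion entries in the Hermitised case. They follow from an identity for Jack functions, which also proves the constraints for $b$-deformed constellations expected by Bonzom and Nador. We then solve the equations to all orders by a residue recursion on a rational spectral curve. For real and quaternion Hermitised products, this is a refined topological recursion on a curve of degree $2m+2$. For antisymmetrised and complex Hermitised products, it reduces to the Bouchard--Eynard recursion, with an explicit shift in the former case.
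\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Many spectral statistics of products of Gaussian random matrices can be computed exactly at finite matrix size; see \cite{AI15} for a review. Their loop equations are less well understood, because each new factor raises the order of the integration by parts that is needed. Dartois and Forrester \cite{DF20} treated the singular values of a product of two square complex Ginibre matrices. Dartois and Rahman \cite{DR26} then treated the smallest members of two further families, which were introduced in \cite{FIL18}, \cite{FILZ19}. The subject of this paper is these families in full.

\begin{definition}\label{def1}
Let $\beta=1,2,4$ according as matrix entries are real, complex or quaternion, and fix positive integers $m,N_0,\ldots,N_m$. Take independent matrices $X_1,\ldots,X_m,H$, where $X_i$ is $N_{i-1}\times N_i$ with density proportional to $\exp(-\frac\beta2\Tr X_i^\dagger X_i)$, and $H$ is $N_0\times N_0$ Hermitian with density proportional to $\exp(-\frac\beta4\Tr H^2)$. The \emph{Hermitised} and \emph{Wishart products} are
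\begin{equation*}
\mathcal H_m:=X_m^\dagger\cdots X_1^\dagger HX_1\cdots X_m,\qquad \mathcal W_m:=X_m^\dagger\cdots X_1^\dagger X_1\cdots X_m .
\end{equation*}
For $\beta=4$, traces count each doubly degenerate eigenvalue once.
\end{definition}

\begin{definition}\label{def2}
Let $\beta=1$, let $N_0$ be even, and put $A:=I_{N_0/2}\otimes\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. The \emph{antisymmetrised product} is
\begin{equation*}
\mathcal J_m:=X_m^T\cdots X_1^TAX_1\cdots X_m .
\end{equation*}
\end{definition}

The loop equations of \cite[Props.~7, 10]{DR26} concern $\mathcal J_1$ and the complex $\mathcal H_1$, both with $N_0=N_1$. Their reduction to a topological recursion was left open there. We remove the restrictions on $m$, on the dimensions and on $\beta$, and we carry out that reduction.

\subsection{Related literature}
The moment generating functions of these ensembles are specialisations of the series of $b$-deformed double Hurwitz numbers of Chapuy and Do\l\k{e}ga \cite{CD22}. That series depends on a Jack parameter $\alpha=1+b$, a weight $G$ and a sequence $q=(q_1,q_2,\ldots)$. Its loop equations are known as constraints.

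For $\alpha=1$, constraints appear in \cite{Fan16}, \cite{DMP23}. For general $\alpha$, Bonzom and Nador \cite{BN23} proved them in two cases: $\deg G\le3$ with $q=(1,0,0,\ldots)$, and $\deg G=1$ with $q_j=0$ for $j>3$. They deduced, in those cases, a rooting property conjectured in \cite{CD22}, and they expected their results to hold in general. Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO24a} obtained the constraints for all rational $G$ with $q=(1,0,0,\ldots)$, and Ward identities for linear $G$ are studied in \cite{MOP24}. Hermitised products require $q=(0,1,0,\ldots)$ and $\deg G=m+1$, which these results for general $\alpha$ do not cover. Our Theorem \ref{thm1} holds for all $\alpha>0$, all polynomials $G$ and all $q$. Its proof uses the Lax operator of Nazarov and Sklyanin \cite{NS13}, whose spectral theory is developed in \cite{MM23}, and the raising operator of Knop and Sahi \cite{KS97}.

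For $\alpha=1$, the topological recursion \cite{EO07}, \cite{BE13} is known to compute weighted Hurwitz numbers \cite{ACEH20}, \cite{BDKS24}. Degenerate curves are treated in \cite{BBCKS23}, and certain weights depending on the expansion parameter in \cite{ABDKS24}. The complex Hermitised case of our Theorem \ref{thm4} can be deduced from these works and Proposition \ref{prop1}, so we do not claim it as new. The antisymmetrised case involves a weight with repeated roots that depends on the expansion parameter. It is close to \cite{ABDKS24}, and its correction term resembles the shifts of \cite{BBKN24}.

For $\alpha\ne1$, a refined topological recursion has been constructed for curves of degree two \cite{CE06}, \cite{KO23}. It was shown in \cite{CDO24b} to compute $b$-Hurwitz numbers on such curves. The authors of \cite{CDO24b} note that their method extends to show rationality when $q=(1,0,0,\ldots)$, and they leave open the recursion in higher degree. Our Theorem \ref{thm3} gives such a recursion for the curves of the matrix product ensembles, whose degree is unbounded. It relies on an auxiliary polynomial, an idea that we take from the two-matrix model \cite{CEO06} and its $\beta$-deformation \cite{BEMP12}. The recursion of \cite{BEMP12} concerns a different expansion, with residues at Bethe roots.

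\subsection{Outline and summary of results}\label{s1.2}
Let $\hbar$ be a scaling parameter, to be thought of as the inverse matrix size. To each ensemble we attach statistics $p_k$, numbers $\alpha$ and $d$, and a polynomial $G$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
 & p_k & \alpha & d & G(v)\\ \hline
\mathcal H_m & \Tr(\hbar^{m+1/2}\mathcal H_m)^k & 2/\beta & 2 & \prod_{i=0}^m(v+\hbar N_i)\\
\mathcal W_m & \Tr(\hbar^{m}\mathcal W_m)^k & 2/\beta & 1 & \prod_{i=0}^m(v+\hbar N_i)\\
\mathcal J_m & \frac12\Tr\big(-(\frac\hbar2)^{2m}\mathcal J_m^2\big)^k & 1 & 1 & (v+\frac{\hbar N_0}2)\prod_{i=1}^m(v+\frac{\hbar N_i}2)(v+\frac{\hbar(N_i-1)}2)
\end{array}
\end{equation}
We put $b:=\alpha-1$ and write $\chi$ for an indicator function. Let $c_{k_1,\ldots,k_n}$ be the mixed cumulant of $p_{k_1},\ldots,p_{k_n}$. The connected correlators, and a convenient rescaling of them, are
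\begin{equation}\label{WY}
\begin{gathered}
W_n(x_1,\ldots,x_n):=\sum_{k_1,\ldots,k_n\ge1}\frac{c_{k_1,\ldots,k_n}}{x_1^{k_1+1}\cdots x_n^{k_n+1}},\\
Y(x_1,\ldots,x_n):=\alpha^{1-n}\hbar^{2-n}x_1\cdots x_nW_n(x_1,\ldots,x_n).
\end{gathered}
\end{equation}

Section \ref{s2} expresses the three ensembles through Jack functions. In Section \ref{s3}, we show that the entire hierarchy of loop equations is the single identity
\begin{equation*}
Y=\big(x^{-1}G(D)\big)^d\one ,
\end{equation*}
where $D$ is an explicit operator whose form does not depend on $m$ or the dimensions (Theorem \ref{thm1}).

In Section \ref{s4}, we expand $W_n=\hbar^{n-2}\sum_l\hbar^lW_n^l$ and prove that every $W_n^l$ is rational on the curve $x=G_0(z^d)/z$, where $G_0$ is the leading term of $G$ (Theorem \ref{thm2}). This curve has degree $2m+2$, $m+1$ and $2m+1$ for the three rows of \eqref{table}. We then compute all $W_n^l$ by a residue recursion (Theorem \ref{thm3}).

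In Section \ref{s5}, we show that for $\alpha=1$ this recursion becomes that of Bouchard and Eynard, with an explicit shift (Theorem \ref{thm4}). For antisymmetrised products with $N_1,\ldots,N_m$ distinct, the shift disappears when one expands in terms of $N_0$ and $N_i-\frac12$. Appendix \ref{appA} compares our formulae with those of \cite{DR26}.

\section{Jack averages for matrix product ensembles}\label{s2}
Let $\Sym:=\mathbb C[p_1,p_2,\ldots]$ be the ring of symmetric functions. Let $J_\lambda\in\Sym$ be the Jack function with parameter $\alpha>0$, normalised so that $p_1^{|\lambda|}$ has coefficient one \cite[\S VI.10]{Mac95}. We write $J_\lambda[q]$ for its value at $p_k=q_k$, and $J_\lambda(C)$ for its value on the eigenvalues of a matrix $C$. The box in row $i$ and column $j$ has content $c(\square):=\alpha(j-1)-(i-1)$, and $J_\lambda(I_N)=\prod_{\square\in\lambda}(N+c(\square))$. For $\alpha=1$, $J_\lambda$ is a multiple of the Schur function $s_\lambda$.

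\begin{definition}\label{def3}
For a polynomial $G$ and a sequence $q$, define a linear form on $\Sym$ by
\begin{equation*}
\mean{J_\lambda}:=G_\lambda\,J_\lambda[q/\hbar],\qquad G_\lambda:=\prod_{\square\in\lambda}G(\hbar c(\square)).
\end{equation*}
Its cumulants and correlators are defined by \eqref{WY}.
\end{definition}

\begin{proposition}\label{prop1}
For each row of \eqref{table}, the expectation of a polynomial in the $p_k$ is given by Definition \ref{def3} with $q_k=\chi_{k=d}$.
\end{proposition}
\begin{proof}
With $\alpha=2/\beta$, we use two known averages. For a fixed Hermitian matrix $C$,
\begin{equation*}
\mathbb E\,J_\lambda(X_i^\dagger CX_i)=J_\lambda(C)\prod_{\square\in\lambda}(N_i+c(\square)),\qquad
\mathbb E\,J_\lambda(H)=J_\lambda[\chi_{k=2}]\prod_{\square\in\lambda}(N_0+c(\square));
\end{equation*}
see \cite{HSS92}, \cite{FR09} for the first and \cite{Oko97} for the second. Applying the first formula $m$ times and using the homogeneity of $J_\lambda$ gives the rows $\mathcal H_m$ and $\mathcal W_m$.

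For $\mathcal J_m$, first let $N_i=2(n+\nu_i)$ with integers $0=\nu_0\le\nu_1\le\cdots\le\nu_m$. By \cite[Cor.~1.2]{FILZ19}, the squares of the positive eigenvalues of $2^{-m}\mathrm i\mathcal J_m$ are distributed as the squared singular values of a product of $2m$ independent complex $n\times n$ matrices $\Gamma$. These have densities proportional to $\det(\Gamma^\dagger\Gamma)^\nu e^{-\Tr\Gamma^\dagger\Gamma}$, where $\nu$ runs through $\nu_i$ and $\nu_i-\frac12$ for $1\le i\le m$. If $\lambda$ has at most $n$ parts, unitary invariance and Andr\'eief's identity give
\begin{equation*}
\mathbb E\,s_\lambda(\Gamma^\dagger C\Gamma)=s_\lambda(C)\frac{\mathbb E\,s_\lambda(\Gamma\Gamma^\dagger)}{s_\lambda(I_n)}
=s_\lambda(C)\prod_{j=1}^n\frac{(\lambda_j+n-j+\nu)!}{(n-j+\nu)!}=s_\lambda(C)\prod_{\square\in\lambda}(n+\nu+c(\square)).
\end{equation*}
For longer $\lambda$, the two ends of this equation vanish. Iterating from $C=I_n$ gives the last row of \eqref{table}. For fixed $N_0$, the moments are polynomials in $N_1,\ldots,N_m$ by the Isserlis--Wick theorem, so the result extends to all dimensions.
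\end{proof}

The same proof covers $\mathcal H_m$ with a deterministic centre $H$. One takes $p_k=\Tr(\hbar^m\mathcal H_m)^k$, $G=\prod_{i=1}^m(v+\hbar N_i)$ and $q_k=\hbar\Tr H^k$.

\section{Loop equations for matrix product ensembles}\label{s3}
Throughout this section, $\alpha>0$, the polynomial $G$ and the sequence $q$ are arbitrary.

\subsection{Loop equations on the mixed moments}
We adjoin to $\Sym$ a variable $w$, which marks the trace being cut open. Every $F\in\Sym[w]$ can be written uniquely as $F=\pi F+wSF$ with $\pi F\in\Sym$, and this defines linear operators $\pi$ and $S$. The Lax operator acts, for $f\in\Sym$, by
\begin{equation}\label{L}
L(w^kf):=\sum_{j=1}^kp_jw^{k-j}f+bk\,w^kf+\alpha\sum_{j\ge1}j\,w^{k+j}\frac{\partial f}{\partial p_j}.
\end{equation}
With $\deg w=1$ and $\deg p_j=j$, the operator $L$ preserves degree and $S$ lowers it by one. Let $\widehat G$ be the operator on $\Sym$ given by $\widehat GJ_\lambda=G_\lambda J_\lambda$.

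\begin{lemma}\label{lem1}
For $k\ge1$ and $f\in\Sym$,
\begin{equation}\label{key}
\widehat G(p_kf)=\sum_{j\ge1}p_j\,\widehat G\,\pi\big(G(\hbar L)S\big)^j(w^kf).
\end{equation}
\end{lemma}
\begin{proof}
We work in $\mathbb C[u_1,\ldots,u_s]$. Let $\sigma_{1j}$ exchange $u_1$ and $u_j$, and consider the Cherednik operator
\begin{equation*}
\xi:=\alpha u_1\frac{\partial}{\partial u_1}+\sum_{j>1}\frac{u_j}{u_1-u_j}(1-\sigma_{1j}).
\end{equation*}
The nonsymmetric Jack polynomials $E_\eta$, $\eta\in\mathbb Z_{\ge0}^s$, form a basis with the following properties \cite[\S\S3--4]{KS97}.
\begin{enumerate}
\item[(a)] $\xi E_\eta=\bar\eta E_\eta$, where $\bar\eta:=\alpha\eta_1-\#\{j:\eta_j>\eta_1\}$.
\item[(b)] The span $\mathcal V_\lambda$ of the $E_\eta$ with $\eta$ a rearrangement of $\lambda$ is stable under permutations of the variables, and it contains $J_\lambda$.
\item[(c)] $u_sE_\eta(u_s,u_1,\ldots,u_{s-1})=E_{(\eta_2,\ldots,\eta_s,\eta_1+1)}$.
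\end{enumerate}
Let $\widehat G$ act on $\mathcal V_\lambda$ as the scalar $G_\lambda$. By (b), this operator commutes with permutations and agrees with the earlier $\widehat G$ on symmetric polynomials.

Let $\eta$ be a rearrangement of $\lambda$. By (b) and (c), $u_1E_\eta\in\mathcal V_\mu$, where $\mu$ is the decreasing rearrangement of $(\eta_1+1,\eta_2,\ldots,\eta_s)$. The box $\mu\setminus\lambda$ lies in column $\eta_1+1$ and row $1+\#\{j:\eta_j>\eta_1\}$, so its content is $\bar\eta$. Hence (a) gives
\begin{equation}\label{intertwine}
\widehat G\,u_1=u_1\,\widehat G\,G(\hbar\xi).
\end{equation}

Now substitute $w=u_1$ and $p_j=\sum_iu_i^j$. Then $\xi$ acts on the image of $\Sym[w]$ as $L$. Indeed, $u_1\partial_{u_1}p_j=jw^j$ and
\begin{equation*}
\sum_{i>1}u_i\frac{u_1^k-u_i^k}{u_1-u_i}=\sum_{j=1}^kp_jw^{k-j}-kw^k .
\end{equation*}
Applying \eqref{intertwine} to $F=\pi F+wSF$ gives $\widehat GF=\widehat G\pi F+u_1\widehat G\,G(\hbar L)SF$. Iterating, we obtain the finite sum
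\begin{equation*}
\widehat GF=\sum_{j\ge0}u_1^j\,\widehat G\,\pi\big(G(\hbar L)S\big)^jF .
\end{equation*}
Take $F=w^kf$, so that the term $j=0$ vanishes, and apply $1+\sum_{i>1}\sigma_{1i}$. This yields \eqref{key} in $s$ variables. As $s$ is arbitrary, \eqref{key} holds in $\Sym$.
\end{proof}

Evaluating \eqref{key} at $p_j=q_j/\hbar$ gives the loop equation on the mixed moments,
\begin{equation}\label{moments}
\hbar\mean{p_kf}=\sum_{j\ge1}q_j\mean{\pi\big(G(\hbar L)S\big)^j(w^kf)},\qquad k\ge1 .
\end{equation}
Every moment on the right has smaller total degree than the one on the left. Thus \eqref{moments} is a closed recursion at finite matrix size.

\subsection{Loop equations on the $W_n$}
Introduce variables $t_1,t_2,\ldots$ and set
\begin{equation*}
\mathsf e:=\exp\Big(\sum_{j\ge1}\frac{t_jp_j}{\alpha\hbar j}\Big),\qquad \tau:=\mean{\mathsf e},\qquad \nabla_x:=\sum_{j\ge1}\frac{j}{x^{j}}\frac{\partial}{\partial t_j}.
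\end{equation*}
By the Cauchy identity for Jack functions, $\tau$ is the series of \cite{CD22}, up to a rescaling of its variables. On power series in $x^{-1}$ and the $t_j$, define
\begin{equation*}
\Lambda\Phi:=\alpha\hbar^2\nabla_x\Phi-b\hbar\,x\partial_x\Phi+\Big[\sum_{j\ge1}t_jx^j\,\Phi\Big]_{\le0},
\end{equation*}
where $[\,\cdot\,]_{\le0}$ discards the positive powers of $x$. This is the operator of \cite{CD22}, written in generating function form.

To state the connected equations, we need one more piece of notation. A \emph{family} $\Phi$ assigns to each finite set of variables $I=\{x_1,\ldots,x_n\}$ a function $\Phi(x;I)$, symmetric in $I$. We regard $Y$ as the family $Y(x,I)$. We write $\one$ for the family equal to $1$ when $I=\emptyset$ and to $0$ otherwise. Define
\begin{multline}\label{D}
(D\Phi)(x;I):=\sum_{I_1\sqcup I_2=I}Y(x,I_1)\Phi(x;I_2)+\alpha\hbar^2\Phi(x;x,I)-b\hbar\,x\partial_x\Phi(x;I)\\
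+\sum_{x_j\in I}x_j\frac{\partial}{\partial x_j}\left\{\frac{x\big(\Phi(x;I\setminus x_j)-\Phi(x_j;I\setminus x_j)\big)}{x-x_j}\right\}.
\end{multline}

\begin{theorem}\label{thm1}
For every $\alpha>0$, every polynomial $G$ and every sequence $q$,
\begin{equation}\label{constraints}
\Lambda\tau=\sum_{j\ge1}q_j\big(x^{-1}G(\Lambda)\big)^j\tau
\qquad\text{and}\qquad
Y=\sum_{j\ge1}q_j\big(x^{-1}G(D)\big)^j\one .
\end{equation}
In particular, for all $m$ and all dimensions, the ensembles \eqref{table} satisfy
\begin{equation}\label{loop}
Y=\big(x^{-1}G(D)\big)^d\one .
\end{equation}
\end{theorem}
\begin{proof}
To a linear form $\phi$ on $\Sym[w]$, attach the series $\Phi_\phi:=\sum_{k\ge0}x^{-k}\phi(w^k\mathsf e)$. We have $p_j\mathsf e=\alpha\hbar j\,\partial_{t_j}\mathsf e$ and $\alpha\hbar j\,\partial_{p_j}\mathsf e=t_j\mathsf e$. Therefore \eqref{L} gives
\begin{equation*}
\Phi_{\phi\circ\hbar L}=\Lambda\Phi_\phi,\qquad \Phi_{\phi\circ S}=x^{-1}\Phi_\phi .
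\end{equation*}
For $\phi=\mean{\pi\,\cdot\,}$, we have $\Phi_\phi=\tau$. Take $f=\mathsf e$ in \eqref{moments}, multiply by $x^{-k}$ and sum over $k\ge1$. The left-hand side becomes $\alpha\hbar^2\nabla_x\tau=\Lambda\tau$, and we obtain the first identity.

Next, put $\mathsf Y:=\alpha\hbar^2\nabla_x\log\tau$. As operators, $\tau^{-1}\Lambda\tau=\mathsf Y+\Lambda$, so the first identity reads
\begin{equation*}
\mathsf Y=\sum_{j\ge1}q_j\big(x^{-1}G(\mathsf Y+\Lambda)\big)^j1 .
\end{equation*}
To a series $\Phi$, attach the family $\Phi(x;I):=\nabla_{x_1}\cdots\nabla_{x_n}\Phi|_{t=0}$. This sends $\mathsf Y$ to $Y$ and $1$ to $\one$. By the Leibniz rule, it sends $\mathsf Y+\Lambda$ to $D$. The second line of \eqref{D} comes from $\nabla_{x_1}t_j=jx_1^{-j}$ and
\begin{equation*}
\sum_{j=1}^kj\,x_1^{-j}x^{j-k}=x_1\frac{\partial}{\partial x_1}\frac{x(x^{-k}-x_1^{-k})}{x-x_1}.
\end{equation*}
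This proves the second identity, and \eqref{loop} follows from Proposition \ref{prop1}.
\end{proof}

The coefficients of $x^{-k}$, $k\ge1$, in the first identity of \eqref{constraints} are the constraints considered in \cite{BN23}. They now hold for any number of colours and arbitrary vertex degrees.

\section{Refined topological recursion for matrix product ensembles}\label{s4}
From now on, $q_k=\chi_{k=d}$ with $d\in\{1,2\}$, and
\begin{equation}\label{regime}
G(v)=\prod_{i=1}^M(v+a_i+\hbar\nu_i)=:\sum_{l\ge0}\hbar^lG_l(v),\qquad a_i\ne0,\qquad r:=dM\ge2 .
\end{equation}
The $a_i$ and $\nu_i$ are held fixed as we expand in $\hbar$, and they may coincide in any way. This includes dimensions with fixed ratios and dimensions with fixed differences.

The operator $D$ does not lower the total degree in $x^{-1},x_1^{-1},x_2^{-1},\ldots$, whereas $x^{-1}$ raises it. By induction on this degree, \eqref{loop} shows that every Taylor coefficient of $Y$ is a polynomial in $\hbar$. We may thus write $Y=\sum_{l\ge0}\hbar^lY^l$, which defines the $W_n^l$ through \eqref{WY}. For each cumulant, this expansion terminates and is exact.

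For any family, $\Phi^l(x;I)$ denotes the coefficient of $\hbar^l$. We call $l+|I|$ the \emph{order} of this component. In $D$, only multiplication by $Y^0(x)$ preserves the order, and every other term raises it.

\subsection{Loop equations on the $W_n^l$}
Define the spectral curve by
\begin{equation}\label{curve}
x(z):=\frac{g(z)}{z},\qquad y(z):=z^d,\qquad\text{where } g(z):=G_0(z^d).
\end{equation}
The map $x$ has degree $r$, and $1/x$ is a local coordinate at $z=0$. We use this to regard correlators as series in variables $z,z_1,z_2,\ldots$, with $x=x(z)$ and $x_j=x(z_j)$. Put
\begin{equation*}
\Delta(z,z'):=\frac{zg(z')-z'g(z)}{z-z'},\qquad \Delta(z):=\Delta(z,z)=g(z)-zg'(z).
\end{equation*}
Then
\begin{equation}\label{rules}
x\partial_x=-\frac{zg(z)}{\Delta(z)}\partial_z,\qquad \frac{x}{x-x_j}=-\frac{z_j\,g(z)}{(z-z_j)\Delta(z,z_j)} .
\end{equation}
Let $\cO$ be the ring of rational functions of $z,z_1,z_2,\ldots$ whose denominators are products of values of $\Delta$ at pairs of these variables, equal or not. Let $\cO[1/g]$ also allow values of $g$ in the denominators. Both rings are closed under differentiation, divided differences and restriction to diagonals. Their elements are holomorphic at the origin, since $\Delta(0,0)=g(0)\neq0$.

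\begin{theorem}\label{thm2}
We have $Y^0(z)=y(z)$. For $l+|I|\ge1$,
\begin{equation}\label{algrec}
Y^l(z,I)=\frac{g(z)}{\Delta(z)}\Big[\big(x^{-1}G(D_<)\big)^d\one\Big]^l(z;I),
\end{equation}
where $D_<$ is $D$ with all components of $Y$ of order at least $l+|I|$ set to zero. Every $Y^l(z,I)$ is a rational function in $\cO[1/g]$. If $G=G_0$ and $l+|I|\ge1$, then it lies in $g(z)\prod_{z_j\in I}g(z_j)\,\cO$.
\end{theorem}
\begin{proof}
At order zero, \eqref{loop} reads $Y^0=(G_0(Y^0)/x)^d$. Its only solution in power series in $1/x$ is $y(z)$.

At positive order, the unknown $Y^l(z,I)$ can enter the right-hand side of \eqref{loop} only when all other factors have order zero. Its coefficient there is $d\,z^{d-1}G_0'(y)/x=g'(z)/x$. Since $1-g'(z)/x=\Delta(z)/g(z)$, we get \eqref{algrec}. By \eqref{rules} and induction, the right-hand side of \eqref{algrec} lies in $\cO[1/g]$.

Now let $G=G_0$, and let $\mathcal C$ be the set of families with $\Phi^l(z;I)\in\prod_{z_j\in I}g(z_j)\,\cO$ for all $l$ and $I$. Assume that the last claim holds at lower orders. Then each of the four terms in \eqref{D} shows that $D_<-y(z)$ maps $\mathcal C$ into $g(z)\mathcal C$; for the last two terms, use \eqref{rules}. As $G(y(z))=g(z)$, the operator $G(D_<)$ also maps $\mathcal C$ into $g(z)\mathcal C$. Hence $x^{-1}G(D_<)$ preserves $\mathcal C$, and \eqref{algrec} completes the induction.
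\end{proof}

Let $\widetilde Y$ agree with $Y$, except that $\widetilde Y^0(z,z_1):=Y^0(z,z_1)+xx_1/(x-x_1)^2$. We define the symmetric differentials
\begin{equation*}
\omega_n^l(z_1,\ldots,z_n):=\widetilde Y^l(z_1,\ldots,z_n)\prod_{i=1}^n\frac{\dd x_i}{x_i}.
\end{equation*}
Those of order $l+n-1\ge2$ are called \emph{stable}. They equal $\alpha^{1-n}W_n^l\,\dd x_1\cdots\dd x_n$, so they are holomorphic at $z_i=0$.

By Theorem \ref{thm2}, for generic $I$, the poles of a stable $\omega_{n+1}^l(z,I)$ lie in the finite set $\mathcal P$ consisting of
\begin{itemize}
\item the ramification points of $x$ and the point $\infty$;
\item the zeros of $x$;
\item the points $z\ne z_j$ with $x(z)=x(z_j)$ for some $z_j\in I$.
\end{itemize}
If $G=G_0$, there is no pole at a simple zero of $x$.

\subsection{The auxiliary polynomial}
We now let $D$ act, by formula \eqref{D}, on families of rational functions that are regular on the diagonals and polynomial in a further variable $v$. Define
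\begin{equation*}
(\rho\Phi)(I):=\sum_{z_j\in I}x_j\frac{\partial}{\partial x_j}\Phi(z_j;I\setminus z_j),\qquad
(\Pi\Phi)(x;I):=\sum_{z_j\in I}x_j\frac{\partial}{\partial x_j}\frac{\Phi(z_j;I\setminus z_j)}{x-x_j}.
\end{equation*}
The operator $D_0:=D+x\Pi$ is the first line of \eqref{D} with $Y$ replaced by $\widetilde Y$. Directly from \eqref{D}, we also have
\begin{equation}\label{commute}
D(x\Phi)=x(D-b\hbar)\Phi+x\rho\Phi,\qquad D\one=Y,\qquad \rho\one=0 .
\end{equation}

\begin{lemma}\label{lem2}
There is a family $U(z,v;I)$, of the form $v^{r-1}\one$ plus terms of lower degree in $v$, such that $(v-D)U=P$, where
\begin{equation}\label{P}
P=\begin{cases}\big(G(v)-x(v+b\hbar)\big)\one,&d=1,\\[2pt]
\big(G(v)G(v+b\hbar)-x^2(v+2b\hbar)\big)\one-x\rho T,&d=2.\end{cases}
\end{equation}
Here, $xT$ is the remainder of $U$ on division by $G(v+b\hbar)$.
\end{lemma}
\begin{proof}
Set $Z_k:=(x^{-1}G(D))^k\one$, so that $Z_d=Y$ by \eqref{loop}. The polynomials
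\begin{equation*}
V_k(v):=\frac{G(v)-G(D)}{v-D}\,Z_k\qquad\text{satisfy}\qquad (v-D)V_k(v)=G(v)Z_k-xZ_{k+1}.
\end{equation*}
By \eqref{commute}, we also have $(v-D)(x\one)=x(v+b\hbar)\one-xY$.

For $d=1$, take $U:=V_0(v)-x\one$, and \eqref{P} follows. For $d=2$, take
\begin{equation*}
T:=V_1(v+b\hbar)-x\one,\qquad U:=G(v+b\hbar)V_0(v)+xT .
\end{equation*}
Then $\deg_vT<M$ and $(v+b\hbar-D)T=G(v+b\hbar)Z_1-x(v+2b\hbar)\one$. By \eqref{commute},
\begin{equation*}
(v-D)U=G(v+b\hbar)\big(G(v)\one-xZ_1\big)+x(v+b\hbar-D)T-x\rho T .
\end{equation*}
The terms in $Z_1$ cancel, and \eqref{P} remains.
\end{proof}

Both $P$ and
\begin{equation}\label{Q}
Q:=(v-D_0)U=P-x\Pi U
\end{equation}
depend on $z$ only through $x$. The first is a polynomial in $x$, and the second has finite poles only at the $x_j$.

Write $\cF(z):=x^{-1}(x(z))$ and $\cF'(z):=\cF(z)\setminus\{z\}$. Since $z=G_0(y(z))/x(z)$, the function $y$ takes $r$ distinct values on a generic fibre. These are the roots of $G_0(v)^d-x^dv$. At order zero, Lemma \ref{lem2} therefore gives
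\begin{equation}\label{U0}
U^0(z,v)=\frac{G_0(v)^d-x^dv}{v-y(z)}=\prod_{z'\in\cF'(z)}\big(v-y(z')\big).
\end{equation}
In particular, $U^0(z,y(z))=-x^d\Delta(z)/g(z)$, so that
\begin{equation}\label{theta}
\vartheta(z):=\frac{\dd x(z)}{x(z)\,U^0(z,y(z))}=\frac{\dd z}{z\,x(z)^d}.
\end{equation}

\begin{lemma}\label{lem3}
If $l+|I|\ge2$, then $P^l(x(z),y(z);I)\,\vartheta(z)$ and $Q^l(x(z),y(z);I)\,\vartheta(z)$ are holomorphic at $z=\infty$.
\end{lemma}
\begin{proof}
At infinity, $x\sim z^{r-1}$ and $y=z^d$. It suffices to show that both functions are $\mathrm O(z^{d(r-1)-1})$.

The term $x^d(v+d\,b\hbar)\one$ has order at most one, so it does not contribute. For $l\ge2$, the coefficient of $\hbar^l$ in $G(v)$ (if $d=1$) or in $G(v)G(v+b\hbar)$ (if $d=2$) has degree at most $r-2$. For $d=2$, the term $x\rho T$ is $\mathrm O(z^{r-1+2(M-1)})=\mathrm O(z^{2r-3})$.

Finally, the coefficients of $x\Pi U$ are bounded as $x\to\infty$. Its coefficient of $v^{r-1}$ is $x\Pi\one$, which has order one. So its components of higher order have degree at most $r-2$ in $v$.
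\end{proof}

\subsection{Discussion on $W_1^1$ and $W_2^0$}
Besides $\omega_1^0=y\,\dd x/x$, the recursion takes as input the two differentials of order one.

\begin{proposition}\label{prop2}
We have
\begin{equation*}
\omega_2^0(z,z_1)=B(z,z_1):=\frac{\dd z\,\dd z_1}{(z-z_1)^2},\qquad
\omega_1^1(z)=\frac b2\,\dd\log\Delta(z)-\frac{G_1(y)}{G_0(y)}\,\dd y .
\end{equation*}
\end{proposition}
\begin{proof}
Take the component $l=0$, $I=\{z_1\}$ of \eqref{Q} at $v=y(z)$, where $G_0(v)=xz$. By \eqref{U0},
\begin{equation*}
U^0(z_1,y(z))=\frac{(x^d-x_1^d)z^d}{z^d-z_1^d}.
\end{equation*}
For $d=2$, the definition of $T$ gives $T^0(z_1,y(z))=(xzz_1-x_1z^2)/(z^2-z_1^2)$. In both cases, \eqref{Q} becomes
\begin{equation*}
\widetilde Y^0(z,z_1)\,U^0(z,y(z))=x^d\,x_1\frac{\partial}{\partial x_1}\frac{z}{z-z_1}.
\end{equation*}
Multiplying by $\vartheta(z)\,\dd x_1/x_1$ gives $\omega_2^0=B$.

For $I=\emptyset$, we have $D=Y-b\hbar x\partial_x$ modulo $\hbar^2$. To this accuracy,
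\begin{equation*}
G(D)f=gf+\hbar\Big(G_0'(y)Y^1+G_1(y)-\tfrac b2G_0''(y)\,x\partial_xy\Big)f-b\hbar\,G_0'(y)\,x\partial_xf .
\end{equation*}
Use this $d$ times in \eqref{loop}, together with $g''=G_0''(y)y'^2+G_0'(y)y''$. The result is
\begin{equation*}
(x-g')Y^1=y'G_1(y)-\tfrac b2g''\,x\partial_xz .
\end{equation*}
Since $x-g'=\Delta/z$ and $\Delta'=-zg''$, the formula for $\omega_1^1$ follows from \eqref{rules}.
\end{proof}

\subsection{The residue recursion}
For $l+|I|\ge1$, collect the terms of $(DU)^l$ that involve only lower orders:
\begin{multline}\label{R}
R^l(z,v;I):=\sideset{}{'}\sum_{\substack{l_1+l_2=l\\ I_1\sqcup I_2=I}}Y^{l_1}(z,I_1)U^{l_2}(z,v;I_2)+\alpha U^{l-2}(z,v;z,I)-b\,x\partial_xU^{l-1}(z,v;I)\\
+\sum_{z_j\in I}x_j\frac{\partial}{\partial x_j}\left\{\frac{x\big(U^l(z,v;I\setminus z_j)-U^l(z_j,v;I\setminus z_j)\big)}{x-x_j}\right\}.
\end{multline}
The prime omits the two terms with a factor of order zero, and $U^{l}:=0$ for $l<0$. The recursion kernel is
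\begin{equation*}
K(z_0,z):=\frac{\int_0^zB(z_0,\cdot)}{\prod_{z'\in\cF'(z)}\big(y(z)-y(z')\big)}\,\frac{\dd x(z)}{x(z)} .
\end{equation*}

\begin{theorem}\label{thm3}
For every $\alpha>0$ and every $G$ as in \eqref{regime}, all correlators are computed from $\omega_1^0$, $\omega_1^1$, $\omega_2^0$ and \eqref{U0} by alternating the following two steps. For $l+|I|\ge2$,
\begin{equation}\label{refined}
\begin{split}
Y^l(z_0,I)\frac{\dd x(z_0)}{x(z_0)}={}&-\sum_{p\in\mathcal P}\Res_{z=p}K(z_0,z)R^l(z,y(z);I)\\
&-\sum_{x(p)=0}\Res_{z=p}K(z_0,z)P^l(x(z),y(z);I).
\end{split}
\end{equation}
For $l+|I|\ge1$, with $F^l(z,v):=Y^l(z,I)U^0(z,v)+R^l(z,v;I)$,
\begin{equation}\label{interp}
U^l(z,v;I)=\frac1{v-y(z)}\bigg(F^l(z,v)-\sum_{z'\in\cF(z)}F^l(z',y(z'))\frac{U^0(z',v)}{U^0(z',y(z'))}\bigg).
\end{equation}
Suppose that $G=G_0$. If $d=1$, the second sum in \eqref{refined} vanishes. If the $a_i$ are distinct, the zeros of $x$ may be omitted from both sums.
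\end{theorem}
\begin{proof}
The component $(l,I)$ of Lemma \ref{lem2} is
\begin{equation}\label{component}
\big(v-y(z)\big)U^l(z,v;I)=F^l(z,v)+P^l(x,v;I).
\end{equation}
It shows that $P^l(x,y(z');I)=-F^l(z',y(z'))$ for all $z'\in\cF(z)$. At positive order, $\deg_vP^l\le r-1$, so Lagrange interpolation at these $r$ points gives \eqref{interp}.

Setting $v=y(z)$ in \eqref{component} and using \eqref{theta} gives
\begin{equation}\label{oneform}
Y^l(z,I)\frac{\dd x}{x}=-\big(R^l(z,y(z);I)+P^l(x,y(z);I)\big)\,\vartheta(z).
\end{equation}
Any rational one-form $\omega$ on the sphere satisfies
\begin{equation}\label{cauchy}
\omega(z_0)=\sum_{p}\Res_{z=p}\Big(\int_0^zB(z_0,\cdot)\Big)\omega(z),
\end{equation}
where the sum runs over its poles. We apply this to \eqref{oneform}, whose poles lie in $\mathcal P$. The form $P^l\vartheta$ is holomorphic at every finite $p\ne0$ with $x(p)\neq0$, since $P^l$ is a polynomial. It is holomorphic at $\infty$ by Lemma \ref{lem3}. This proves \eqref{refined}.

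By \eqref{P} and \eqref{R}, both $P^l$ and $R^l$ involve only lower orders, so the recursion closes. If $G=G_0$ and $d=1$, then $P^l=0$ at every order at least two. If $G=G_0$ and the $a_i$ are distinct, then the zeros of $x$ are simple, and they are not poles of \eqref{oneform}.
\end{proof}

Thus, for Wishart products with any dimensions and for Hermitised products with distinct dimensions, the choice $a_i=\hbar N_{i-1}$ gives a recursion that uses only the curve, $B$, $\omega_1^1$ and $\alpha$. For Hermitised products with repeated dimensions, we retain the explicit term at $x=0$. The symmetry of the output is guaranteed here by its meaning as a cumulant generating function. We do not claim that \eqref{refined} and \eqref{interp} give symmetric differentials on an arbitrary curve.

\section{Topological recursion for antisymmetrised and complex products}\label{s5}
When $\alpha=1$, the auxiliary polynomial can be eliminated, as in \cite{CEO06}. For a set $C$ of distinct points of the curve, define
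\begin{equation*}
\mathcal R^l(C;I):=\sum_{\mu\vdash C}\ \sum_{\sqcup_tI_t=I}\ \sideset{}{'}\sum_{\sum_tl_t=l-2(|C|-|\mu|)}\ \prod_{t=1}^{|\mu|}\omega^{l_t}_{|\mu_t|+|I_t|}(\mu_t,I_t).
\end{equation*}
Here, $\mu$ runs over the set partitions of $C$, the $I_t$ may be empty, and the prime omits all terms with a factor $\omega_1^0$.

\begin{theorem}\label{thm4}
Let $\alpha=1$, and suppose that $d=1$ or $G=G_0$. For $|I|=n$ and $l+n\ge2$,
\begin{multline}\label{BE}
\omega^l_{n+1}(z_0,I)=\sum_p\Res_{z=p}\Big(\int_0^zB(z_0,\cdot)\Big)\\
\times\Bigg\{\sum_{\emptyset\ne C\subseteq\cF'(z)}\frac{(-1)^{|C|+1}\,\mathcal R^l(C\cup\{z\};I)}{\prod_{z'\in C}\big(\omega_1^0(z)-\omega_1^0(z')\big)}-\chi_{n=0}\frac{G_l(y(z))\,\dd z}{g(z)}\Bigg\},
\end{multline}
where $p$ runs over the finite ramification points and the zeros of $x$. These are the only possible poles of the stable differentials.
\end{theorem}
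\begin{proof}
We use induction on the order $\kappa=l+n$. Assume that the stable differentials of order less than $\kappa$ have poles only where one argument is a finite ramification point or a zero of $x$. All arguments in $I$ are taken to be generic.

\emph{Step 1: identification of $U$.} For a set $C$ of distinct points, put
\begin{equation*}
\cE(C;I):=\sum_{C'\subseteq C}(-1)^{|C'|}v^{|C\setminus C'|}\sum_{\mu\vdash C'}\ \sum_{\sqcup_tI_t=I}\ \prod_{t=1}^{|\mu|}\hbar^{2(|\mu_t|-1)}\,\widetilde Y(\mu_t,I_t).
\end{equation*}
In a term of order at most $\kappa$, any factor with two or more arguments in $C$ has order less than $\kappa$. So $\cE(C;I)$ is well defined up to order $\kappa$ when $C$ lies in a generic fibre.

An additional point $z$ is either outside $C'$, or alone in its block, or in a larger block. Hence
\begin{equation*}
\cE(C\cup\{z\};I)=v\,\cE(C;I)-\sum_{I_1\sqcup I_2=I}\widetilde Y(z,I_1)\cE(C;I_2)-\hbar^2\cE(C;z,I).
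\end{equation*}
As $\alpha=1$ and $b=0$, the family $\widetilde U(z,v;I):=\cE(\cF'(z);I)$ therefore satisfies $(v-D_0)\widetilde U=\cE(\cF(z);\,\cdot\,)$ up to order $\kappa$. The right-hand side depends on $z$ only through $x$, as does $Q=(v-D_0)U$.

Suppose that $U-\widetilde U$ has a nonzero component of order at most $\kappa$, and take one of least order. Its product with $v-y(z)$ depends only on $x$ and $v$, and it has degree at most $r-1$ in $v$. It vanishes at the $r$ points $v=y(z')$, $z'\in\cF(z)$, so it is zero, which is a contradiction. Thus $U=\widetilde U$ and $Q=\cE(\cF(z);\,\cdot\,)$ up to order $\kappa$.

Let $\cE_<^l$ denote $\cE^l(\cF(z);I)$ without the terms containing a correlator of order $\kappa$. We have shown that
\begin{equation}\label{fibre}
\sum_{z'\in\cF(z)}Y^l(z',I)\,U^0(z',v)=\cE_<^l-Q^l .
\end{equation}

\emph{Step 2: there are no poles above $x_j$.} Let $z$ tend to $z_j\in I$. By the induction hypothesis, the only singular factor in $\cE^l_<$ is $\widetilde Y^0(z,z_j)$. The terms containing it sum to $-\widetilde Y^0(z,z_j)U^l(z,v;I\setminus z_j)$. By \eqref{Q}, the right-hand side of \eqref{fibre} then differs by a regular function from
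\begin{equation*}
-x_j\frac{\partial}{\partial x_j}\left\{\frac{x\big(U^l(z,v;I\setminus z_j)-U^l(z_j,v;I\setminus z_j)\big)}{x-x_j}\right\},
\end{equation*}
which is itself regular. Setting $v=y(z')$ in \eqref{fibre} shows that $Y^l(z',I)$ is regular at every point $z'$ above $x_j$.

\emph{Step 3: the integrand.} Setting $v=y(z)$ in \eqref{fibre} gives
\begin{equation}\label{solved}
Y^l(z,I)\frac{\dd x}{x}=\big(\cE_<^l-Q^l\big)\big|_{v=y(z)}\,\vartheta(z).
\end{equation}
In $\cE^l_<$, combine each singleton factor $Y^0(z')$ with $v$ to form $v-y(z')$. This factor vanishes for $z'=z$, so $z$ must belong to one of the remaining blocks. By \eqref{U0} and \eqref{theta}, the term $\cE_<^l\vartheta\prod_j\dd x_j/x_j$ is exactly the sum over $C$ in \eqref{BE}.

\emph{Step 4: there is no pole at infinity.} As $z\to\infty$, one point of $\cF'(z)$ tends to $0$. The others behave like $\zeta z$, with $\zeta^{r-1}=1$ and $\zeta\ne1$. Since $d$ and $r-1$ are coprime, every difference $y(z)-y(z')$ has exact order $z^d$.

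Every factor $\widetilde Y$ of positive order in $\cE_<^l$ stays bounded, by Proposition \ref{prop2} and the induction hypothesis. Thus $\cE_<^l\vartheta=\mathrm O(z^{-d})\,\dd z/z$. Together with Lemma \ref{lem3}, this shows that \eqref{solved} is holomorphic at $\infty$. By Step 2 and symmetry, the induction hypothesis now holds at order $\kappa$.

\emph{Step 5: the contribution of $Q^l$.} We apply \eqref{cauchy} to \eqref{solved}. The form $Q^l\vartheta$ is holomorphic at the finite ramification points with $x\ne0$, so it remains to consider the zeros of $x$.

If $d=1$, then $Q^l=\chi_{n=0}G_l(v)+\mathrm O(x)$ and $\vartheta=\dd z/g(z)$. This gives the last term of \eqref{BE}. If $d=2$ and $G=G_0$, then $U=G(v)V_0+xT$ and $\Pi(xT)|_{x=0}=-\rho T$. Hence
\begin{equation*}
Q^l=-xG(v)(\Pi V_0)^l+\mathrm O(x^2).
\end{equation*}
At $v=y(z)$, we have $G(v)=xz$, so $Q^l=\mathrm O(x^2)$ and $Q^l\vartheta$ is holomorphic. This proves \eqref{BE}.
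\end{proof}

Without its last term, \eqref{BE} is the global topological recursion of Bouchard and Eynard \cite{BE13}. With $a_i=\hbar N_{i-1}$ and $\nu_i=0$, that term is absent for complex Hermitised and Wishart products of any dimensions. For square antisymmetrised products with $\hbar=2/N$, the theorem applies with $x=(1+z)^{2m+1}/z$ and $G=(1+v)^{m+1}(1+v-\hbar/2)^m$.

A different choice of parameters simplifies the antisymmetrised case. We now write $a_0,\ldots,a_m$ for the numbers
\begin{equation}\label{half}
a_0:=\frac{\hbar N_0}2,\quad a_i:=\frac\hbar2\Big(N_i-\frac12\Big),\quad\text{so that}\quad G(v)=(v+a_0)\prod_{i=1}^m\Big((v+a_i)^2-\frac{\hbar^2}{16}\Big).
\end{equation}

\begin{proposition}\label{prop3}
Expand the correlators of $\mathcal J_m$ with the parameters \eqref{half} held fixed. Then $\omega_n^l=0$ for all odd $l$. Suppose further that $N_1,\ldots,N_m$ are distinct. Then \eqref{BE} holds without its last term, and $p$ runs only over the $m+1$ simple ramification points of
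\begin{equation*}
x(z)=\frac{z+a_0}{z}\prod_{i=1}^m(z+a_i)^2
\end{equation*}
at which $x\ne0,\infty$.
\end{proposition}
\begin{proof}
Both $D$ and $G$ involve $\hbar$ only through $\hbar^2$. The first claim therefore follows from \eqref{algrec}.

Now let $N_1,\ldots,N_m$ be distinct. Then $a_0,\ldots,a_m$ are distinct and positive. The function
\begin{equation*}
\frac{zx'}x=\frac z{z+a_0}+\sum_{i=1}^m\frac{2z}{z+a_i}-1
\end{equation*}
has one zero between each pair of consecutive poles and one on the positive axis. This accounts for all of its $m+1$ zeros, which are thus simple.

It remains to show that the stable differentials are holomorphic at the zeros of $x$. Assume this at lower orders, and let $x\to0$ in $\cE^l_<$. Every point of the fibre tends to a zero of $x$, where $\dd x/x$ has a pole. Hence every factor $\widetilde Y$ of positive order tends to zero, except for $\widetilde Y^0(z',z'')$ when $z'$ and $z''$ approach the same double zero.

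Near such a zero, choose a coordinate $\zeta$ with $x=\zeta^2$, so that the two points are $\pm\zeta$. Then
\begin{equation*}
\widetilde Y^0(z',z'')=\frac{\zeta\cdot(-\zeta)}{4(2\zeta)^2}+\mathrm O(\zeta^2)\longrightarrow-\frac1{16}.
\end{equation*}
Each double zero thus contributes a factor $(v+a_i)^2-\hbar^2/16$, and the simple zero contributes $v+a_0$. So $\cE_<^l$ tends to $\chi_{n=0}G_l(v)$, as does $Q^l$.

Their difference is rational in $x$, hence $\mathrm O(x)$, and \eqref{solved} is holomorphic at the zeros of $x$. These points may therefore be dropped from \eqref{BE}. At the remaining points, the last term of \eqref{BE} has no residue.
\end{proof}

\appendix
\section{Evaluation for the $(N,N)$ antisymmetrised Laguerre ensemble}\label{appA}
Take $\mathcal J_1$ with $N_0=N_1=N$ and $\hbar=2/N$, which is the scaling of \cite{DR26}. Then $G(v)=(1+v)^3-\frac\hbar2(1+v)^2$. With $\mathsf s:=1+Y(x)$, the component $I=\emptyset$ of \eqref{loop} is
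\begin{equation*}
xY(x)=\mathsf s^3+3\hbar^2\mathsf s\,Y(x,x)+\hbar^4Y(x,x,x)+\frac{\hbar^2}2x^2Y''(x)-\frac\hbar2\big(\mathsf s^2+\hbar^2Y(x,x)\big).
\end{equation*}
The resolvent variable $\xi$ of \cite{DR26} is related to ours by $x=-\xi^2$, and their resolvent is $N\mathsf s/\xi$. With these substitutions, the equation above is \cite[Eq.~(4.30)]{DR26}.

Their curve $\xi=1/(u^3+u)$ is a double cover of our curve $x=(1+z)^3/z$, through $z=-u^2/(1+u^2)$. Proposition \ref{prop2} then gives
\begin{equation*}
\omega_1^1=\frac{\dd z}{2(1+z)}=-\frac{u\,\dd u}{1+u^2},\qquad
\omega_2^0=\frac{\dd u_1\dd u_2}{(u_1-u_2)^2}-\frac{\dd u_1\dd u_2}{(u_1+u_2)^2},
\end{equation*}
in agreement with \cite[Eqs.~(4.45), (4.46)]{DR26}. The second double pole found there is thus the pullback of the usual pole of $B$.

\begin{thebibliography}{99}\small
\bibitem{AI15} G.~Akemann and J.~R.~Ipsen, Recent exact and asymptotic results for products of independent random matrices, \emph{Acta Phys. Polon. B} 46 (2015).
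\bibitem{ABDKS24} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, Symplectic duality via log topological recursion, arXiv:2405.10720.
\bibitem{ACEH20} A.~Alexandrov, G.~Chapuy, B.~Eynard and J.~Harnad, Weighted Hurwitz numbers and topological recursion, \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{BBKN24} R.~Belliard, V.~Bouchard, R.~Kramer and T.~Nelson, Highest weight vectors, shifted topological recursion and quantum curves, arXiv:2412.09120.
\bibitem{BEMP12} M.~Berg\`ere, B.~Eynard, O.~Marchal and A.~Prats-Ferrer, Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model, arXiv:1106.0332.
\bibitem{BN23} V.~Bonzom and V.~Nador, Constraints for $b$-deformed constellations, arXiv:2312.10752.
\bibitem{BBCKS23} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer and S.~Shadrin, Taking limits in topological recursion, arXiv:2309.01654.
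\bibitem{BE13} V.~Bouchard and B.~Eynard, Think globally, compute locally, \emph{J. High Energy Phys.} 02 (2013), 143.
\bibitem{BDKS24} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type, \emph{J. London Math. Soc.} 109 (2024).
\bibitem{CD22} G.~Chapuy and M.~Do\l\k{e}ga, Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions, \emph{Adv. Math.} 409 (2022).
\bibitem{CE06} L.~Chekhov and B.~Eynard, Matrix eigenvalue model: Feynman graph technique for all genera, \emph{J. High Energy Phys.} 12 (2006), 026.
\bibitem{CEO06} L.~Chekhov, B.~Eynard and N.~Orantin, Free energy topological expansion for the 2-matrix model, \emph{J. High Energy Phys.} 12 (2006), 053.
\bibitem{CDO24a} N.~K.~Chidambaram, M.~Do\l\k{e}ga and K.~Osuga, $b$-Hurwitz numbers from Whittaker vectors for $\mathcal W$-algebras, arXiv:2401.12814.
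\bibitem{CDO24b} N.~K.~Chidambaram, M.~Do\l\k{e}ga and K.~Osuga, $\mathfrak b$-Hurwitz numbers from refined topological recursion, arXiv:2412.17502.
\bibitem{DF20} S.~Dartois and P.~J.~Forrester, Schwinger--Dyson and loop equations for a product of square Ginibre random matrices, \emph{J. Phys. A} 53 (2020).
\bibitem{DR26} S.~Dartois and A.~A.~Rahman, Combinatorics and loop equations for antisymmetrised and Hermitised matrix product ensembles, arXiv:2609.36332.
\bibitem{DMP23} Ya.~Drachov, A.~Mironov and A.~Popolitov, $W_{1+\infty}$ and $\widetilde W$ algebras, and Ward identities, arXiv:2311.17738.
\bibitem{EO07} B.~Eynard and N.~Orantin, Invariants of algebraic curves and topological expansion, \emph{Commun. Number Theory Phys.} 1 (2007), 347--452.
\bibitem{Fan16} W.~Fang, \emph{Enumerative and bijective aspects of combinatorial maps: generalization, unification and application}, PhD thesis, Universit\'e Paris Diderot, 2016.
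\bibitem{FIL18} P.~J.~Forrester, J.~R.~Ipsen and D.-Z.~Liu, Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra--Itzykson--Zuber integral, \emph{Ann. Henri Poincar\'e} 19 (2018).
\bibitem{FILZ19} P.~J.~Forrester, J.~R.~Ipsen, D.-Z.~Liu and L.~Zhang, Orthogonal and symplectic Harish-Chandra integrals and matrix product ensembles, \emph{Random Matrices Theory Appl.} 8 (2019); arXiv:1711.10691.
\bibitem{FR09} P.~J.~Forrester and E.~M.~Rains, Matrix averages relating to Ginibre ensembles, \emph{J. Phys. A} 42 (2009).
\bibitem{HSS92} P.~J.~Hanlon, R.~P.~Stanley and J.~R.~Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, \emph{Contemp. Math.} 138 (1992), 151--174.
\bibitem{KO23} O.~Kidwai and K.~Osuga, Quantum curves from refined topological recursion: the genus 0 case, \emph{Adv. Math.} 432 (2023).
\bibitem{KS97} F.~Knop and S.~Sahi, A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} 128 (1997), 9--22.
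\bibitem{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MM23} R.~Mickler and A.~Moll, Spectral theory of the Nazarov--Sklyanin Lax operator, \emph{SIGMA} 19 (2023).
\bibitem{MOP24} A.~Mironov, A.~Oreshina and A.~Popolitov, Two $\beta$-ensemble realization of $\beta$-deformed WLZZ models, arXiv:2403.05965.
\bibitem{NS13} M.~Nazarov and E.~Sklyanin, Integrable hierarchy of the quantum Benjamin--Ono equation, \emph{SIGMA} 9 (2013).
\bibitem{Oko97} A.~Okounkov, Proof of a conjecture of Goulden and Jackson, \emph{Canad. J. Math.} 49 (1997), 883--886.
\end{thebibliography}
\end{document}
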